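\documentclass[reqno,centertags,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\iT}{\T_\alpha}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Critical NLS on irrational tori]{Critical well-posedness for Schr\"odinger equations on irrational
tori from one linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Strunk's critical well-posedness results for the nonlinear Schr\"odinger equation
  on irrational tori: local well-posedness in two and three dimensions, and small data global well-posedness
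  in the energy critical case. The proof rests on one linear $L^p_tL^\infty_x$ estimate, which we derive from
  Poisson summation. It needs no multilinear Strichartz estimates, atomic spaces, circle method or decoupling.
  In two dimensions we obtain global solutions under additional hypotheses only, and we explain why the
  original argument does not remove them.
\end{abstract}

\subjclass[2020]{Primary 35Q55; Secondary 35B33}

\maketitle

\section{Introduction}\label{sect:intro}
\noindent
This paper gives an elementary approach to the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:nls}
   \left\{
     \begin{array}{rcl}
       i\partial_t u+\Delta u &=& \mu|u|^{2k}u  \\
       u|_{t=0}               &=& \phi \in H^s(\iT^d)
     \end{array}
   \right.
\end{equation}
at critical regularity. Here $k$ is a positive integer, $\mu=1$ (defocusing) or $\mu=-1$ (focusing), and
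\begin{equation}\label{eq:torus}
   \iT^d = \prod_{j=1}^d \R/(\alpha_j\Z),\quad \frac1C<\alpha_j<C,
\end{equation}
with no arithmetic condition on the periods. Complex conjugation turns \eqref{eq:nls} into the form
$i\partial_tu-\Delta u=\pm|u|^{2k}u$ used in \cite{GOW14,S14}.

\medskip

Scaling singles out the Sobolev index
\begin{equation}\label{eq:sc}
   s_c=\frac d2-\frac1k,
\end{equation}
and smooth solutions preserve the energy and the mass,
\[
   E(u)=\frac12\int|\nabla u|^2\,dx+\frac{\mu}{2k+2}\int|u|^{2k+2}\,dx,\qquad M(u)=\frac12\int|u|^2\,dx.
\]
For $d=3$ and $k=2$ we have $s_c=1$, the energy critical case.

\medskip

Herr--Tataru--Tzvetkov \cite{HTT11} treated this case on the rational torus, by means of trilinear Strichartz
estimates and spaces built from $U^p$ and $V^p$. Guo--Oh--Wang \cite{GOW14} carried the method to irrational
tori for large $k$ or $d$. Using techniques of Bourgain \cite{B07}, Strunk \cite[Theorem~1.1]{S14} then reached
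\begin{equation}\label{eq:range}
   \text{(i)\;\,$d=2$: }  k\geq3,\qquad\qquad
   \text{(ii)\;\,$d=3$: } k=2.
\end{equation}
Killip--Vi\c{s}an \cite{KV16} simplified the nonlinear analysis in case (ii). They need only a bilinear estimate
in the same spaces, but their Strichartz estimates rely on the decoupling theorem of Bourgain--Demeter
\cite{BD15} and on an analysis of major arcs. The same Strichartz estimates underlie the work of Kwak--Kwon
\cite{KK24}, who prove critical local well-posedness for a much wider range of powers.

\medskip

Our observation is that in the range \eqref{eq:range} the linear estimate
\begin{equation}\label{eq:key}
   \|e^{it\Delta}\phi\|_{L^{2k}([0,1],L^\infty)}\lesssim\|\phi\|_{H^{s_c}}
\end{equation}
is both sufficient and easy to prove. It is sufficient because it places the nonlinearity in $L^1_tH^s_x$.
To prove it, we bound the Schr\"odinger kernel by a dispersive estimate in which $|t|$ is replaced by a
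Diophantine constant $\rho(t)$. Like $|t|$, this function is smaller than $\varepsilon$ only on a set of measure
$O(\varepsilon)$, and that is all the Euclidean $TT^*$ argument requires.

Several ingredients have a history. The iteration in $C_tH^s_x\cap L^p_tL^\infty_x$ is the one used by
Burq--G\'erard--Tzvetkov \cite{BGT04} at subcritical regularity, and the analogue of \eqref{eq:key} on $\R^3$
appears in \cite{CKSTT08}. Combining $TT^*$ with Weyl's inequality goes back to Bourgain \cite{B93}; see also
\cite{GOW14,KV16,LZ26}. Lemma~\ref{lem:theta} is a form of Weyl's inequality. Its proof is an elementary version
of the known bound for theta sums by the height of a lattice, cf.\ \cite{M99,MW23}, and the regularity of the
kernel was related to Diophantine properties of $t$ in \cite{KR99}. One could also deduce \eqref{eq:key} from
\cite[Theorem~1.1]{KV16} by Bernstein's inequality and real interpolation. What we contribute is the direct
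proof of \eqref{eq:key} and its use in place of the multilinear theory.

\medskip

For a compact interval $I$ put $S^s(I):=C(I,H^s)\cap L^{2k}(I,L^\infty)$. We call \eqref{eq:nls}
\emph{well-posed up to time $T$} on a set $D\subseteq H^s$ if every $\phi\in D$ has a unique solution
$u\in S^s([-T,T])$, and $\phi\mapsto u$ is Lipschitz on $H^s$-bounded subsets of $D$. If this holds for every $T$,
we call \eqref{eq:nls} \emph{globally well-posed} on $D$.

\begin{theorem}\label{thm:wp}
  Assume \eqref{eq:range}, and let $\mu=\pm1$ and $s\geq s_c$. There are $\varepsilon_0,c_0>0$, independent
  of $s$, such that the following statements hold.
  \begin{enumerate}
  \item[(a)] For every $\phi_*\in H^{s_c}$ there are $r,T>0$, independent of $s$, such that \eqref{eq:nls} is
    well-posed up to time $T$ on $\{\phi\in H^s:\|\phi-\phi_*\|_{H^{s_c}}<r\}$. Solutions conserve the mass,
    and also the energy if $s\geq1$.
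  \item[(b)] If $d=3$, then \eqref{eq:nls} is globally well-posed on
    $\{\phi\in H^s:\|\phi\|_{H^{s_c}}<\varepsilon_0\}$.
  \item[(c)] If $d=2$ and $s\geq1$, then \eqref{eq:nls} is globally well-posed on all of $H^s$ for $\mu=1$,
    and on $\{\phi\in H^s:\|\phi\|_{L^2}^{1-s_c}\|\phi\|_{H^1}^{s_c}<\varepsilon_0\}$ for $\mu=-1$.
  \item[(d)] If $0<\varepsilon\leq\varepsilon_0$, then \eqref{eq:nls} is well-posed up to time
    $c_0\varepsilon^{-2k}$ on $\{\phi\in H^s:\|\phi\|_{H^{s_c}}\leq\varepsilon\}$.
  \end{enumerate}
\end{theorem}

Parts (a) and (b) contain the whole local assertion of \cite[Theorem~1.1]{S14} and its whole global assertion for
$d=3$. The solution classes agree, see Remark~\ref{rem:X}. In one respect we prove less than is stated there.
As worded, that theorem also asserts global well-posedness for $d=2$ when only $\|\phi\|_{H^{s_c}}$ is small.
\emph{Outside the cases in \textup{(c)} we do not prove this}, and obtain only (d). The justification offered in
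\cite{S14} is the conservation law argument of \cite[Theorem~1.2]{HTT11}. That argument needs $s_c=1$ and does
not give the two dimensional assertion (Remark~\ref{rem:2d}), and we know of no other proof of it.

\medskip

Section~\ref{sect:notation} fixes notation and lists the textbook facts on which the proof relies.
Section~\ref{sect:linear} establishes \eqref{eq:key}. Part (a) is proved in Section~\ref{sect:local}, and the
other parts in Section~\ref{sect:global}.

\section{Notation}\label{sect:notation}
\noindent
We rescale each coordinate and work on $\T^d=\R^d/\Z^d$, with $\nabla=(\alpha_j^{-1}\partial_j)_j$ and
$\Delta=\sum_j\alpha_j^{-2}\partial_j^2$. Setting $\beta_j:=4\pi\alpha_j^{-2}$ and $Q(n):=\sum_j\beta_jn_j^2$,
we have
\[
   e^{it\Delta}f(x)=\sum_{n\in\Z^d}\widehat f(n)e^{\pi i(2n\cdot x-Q(n)t)},\qquad
   \|f\|_{H^s}^2=\sum_{n\in\Z^d}\langle n\rangle^{2s}|\widehat f(n)|^2,
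\]
where $\langle n\rangle=(1+|n|^2)^{1/2}$. Constants implied by $\lesssim$ and $\approx$ depend only on $d$, on
the exponents in the estimate at hand, and on $C$ in \eqref{eq:torus}. Sums over $N$ run through
$N=2,4,8,\ldots$ We abbreviate
\[
   \|u\|_{Z(I)}:=\|u\|_{L^{2k}(I,L^\infty)},\qquad \|u\|_{S^s(I)}:=\|u\|_{L^\infty(I,H^s)}+\|u\|_{Z(I)},
\]
and $F(u):=-i\mu|u|^{2k}u$. A solution of \eqref{eq:nls} is a fixed point of the map
\[
   \Phi(u)(t):=e^{it\Delta}\phi+\int_0^te^{i(t-t')\Delta}F(u(t'))\,dt'.
\]

Besides Poisson summation and Sobolev's embedding, we use three classical facts. The first is Minkowski's
theorem: a lattice of covolume $1$ in $\R^2$ has a nonzero vector of length at most $\sqrt2$. The second is the
weak Young inequality \cite[Section~4.3]{LL01}: if $2<p<\infty$, $\frac1p+\frac1{p'}=1$, and $h\geq0$ satisfies
$|\{t\in\R:h(t)>\lambda\}|\lesssim\lambda^{-p/2}$ for all $\lambda>0$, then
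\begin{equation}\label{eq:young}
   \iint h(t-t')|f(t)||f(t')|\,dt\,dt'\lesssim\|f\|_{L^{p'}(\R)}^2.
\end{equation}
The third is the product rule
\begin{equation}\label{eq:product}
   \|fg\|_{H^s}\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty},\qquad s\geq0,
\end{equation}
which passes from $\R^d$ \cite[Lemma~A.8]{T06} to $\T^d$ by a partition of unity.

\section{The linear estimate}\label{sect:linear}
\noindent
In the range \eqref{eq:range} we have $2k>\max\{2,\frac8d\}$, so \eqref{eq:key} is the case $p=2k$ of the next
result.

\begin{prop}\label{prop:linear}
  Let $\max\{2,\frac8d\}<p<\infty$ and $\sigma=\frac d2-\frac2p$. For all intervals $I$ with $|I|\leq1$ and all
  $\phi\in H^\sigma(\T^d)$,
\[
   \|e^{it\Delta}\phi\|_{L^p(I,L^\infty(\T^d))}\lesssim\|\phi\|_{H^\sigma(\T^d)}.
\]
\end{prop}

We prepare the proof with a one dimensional dispersive estimate. For a fixed $\nu>1$, define the $1$-periodic
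function
\[
   \kappa(t):=\inf_{q=1,2,\ldots}q^\nu\dist(qt,\Z).
\]
Since $t\mapsto qt$ preserves Lebesgue measure on $\R/\Z$, we have
\begin{equation}\label{eq:measure}
   |\{t\in[0,1]:\kappa(t)<\varepsilon\}|\leq\sum_{q\geq1}2\varepsilon q^{-\nu}\lesssim\varepsilon,
   \qquad\varepsilon>0.
\end{equation}

\begin{lemma}\label{lem:theta}
  Let $\theta_N(t,x):=\sum_{n\in\Z}e^{-\pi n^2/N^2}e^{\pi i(2nx-n^2t)}$. For all $N\geq2$ and $t,x\in\R$,
\[
   |\theta_N(t,x)|\lesssim N\bigl(1+N^2\kappa(t)\bigr)^{-\frac1{2\nu+2}}.
\]
\end{lemma}
\begin{proof}
  Expand $|\theta_N|^2$ as a double sum and write the two indices as $y\pm\frac q2$. This gives
\[
   |\theta_N(t,x)|^2=\sum_{q\in\Z}e^{-\pi q^2/(2N^2)}e^{2\pi iqx}
     \sum_{y\in\Z+q/2}e^{-2\pi y^2/N^2}e^{-2\pi iqty}.
\]
  By Poisson summation, the inner sum has modulus at most
  $\frac N{\sqrt2}\sum_{m\in\Z}e^{-\pi N^2(qt+m)^2/2}$. Therefore
\[
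   |\theta_N(t,x)|^2\leq N\sum_{v\in\Lambda}e^{-\pi|v|^2/2},\qquad
   \Lambda:=\Bigl\{\Bigl(\frac qN,N(qt+m)\Bigr):q,m\in\Z\Bigr\}.
\]
  The lattice $\Lambda$ has covolume $1$. Let $v_0$ be a shortest nonzero vector in it, so that
  $\ell:=|v_0|\leq\sqrt2$. Then $\Lambda$ lies on lines parallel to $v_0$ with spacing $1/\ell$, and along each
  line its points have spacing $\ell$. Now $\sum_{j\in\Z}e^{-\pi(a+jb)^2/2}\lesssim1+1/b$ uniformly in $a\in\R$
  and $b>0$. Summing first along the lines and then across them, we find
\begin{equation}\label{eq:height}
   |\theta_N(t,x)|^2\lesssim N\Bigl(1+\frac1\ell\Bigr)(1+\ell)\lesssim\frac{N^2}{\ell N}.
\end{equation}
  Write $v_0=(q/N,N(qt+m))$. Here $q\neq0$, since otherwise $\ell\geq N\geq2$. Thus $1\leq|q|\leq\ell N$ and
  $|qt+m|\leq\ell/N$, whence
\[
   1+N^2\kappa(t)\leq1+N^2|q|^\nu|qt+m|\leq2(\ell N)^{\nu+1}.
\]
  Inserting this lower bound for $\ell N$ in \eqref{eq:height} proves the lemma.
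\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
  As $\frac d4>\frac2p$, we can fix $\nu>1$ with $\gamma:=\frac d{2\nu+2}>\frac2p$. Set
\[
   \rho(t):=\min_{1\leq j\leq d}\kappa(\beta_jt),\qquad K_N(t,x):=\prod_{j=1}^d\theta_N(\beta_jt,x_j).
\]
  By \eqref{eq:measure} and periodicity, $|\{t\in[-1,1]:\rho(t)<\varepsilon\}|\lesssim\varepsilon$. Hence
  \eqref{eq:young} applies to the function $h$ that equals $\rho^{-2/p}$ on $[-1,1]$ and vanishes elsewhere.
  Since $d-2\sigma=\frac4p$, Lemma~\ref{lem:theta} gives
\begin{equation}\label{eq:dispersive}
   \sum_NN^{-2\sigma}\|K_N(t)\|_{L^\infty}\lesssim\sum_NN^{\frac4p}\bigl(1+N^2\rho(t)\bigr)^{-\gamma}
   \lesssim\rho(t)^{-\frac2p}.
\end{equation}
  In the last step we split the sum at $N=\rho(t)^{-1/2}$ and summed two geometric series.

  Let $G$ be a bounded measurable function on $I\times\T^d$, and put $g:=\int_Ie^{-it\Delta}G(t)\,dt$.
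  We have $\langle n\rangle^{-2\sigma}\lesssim\sum_NN^{-2\sigma}e^{-\pi|n|^2/N^2}$, as the term with
  $\langle n\rangle<N\leq2\langle n\rangle$ shows. The Fourier coefficients of $K_N(t)$ are
  $e^{-\pi|n|^2/N^2}e^{-\pi iQ(n)t}$. So Parseval's identity, \eqref{eq:dispersive} and \eqref{eq:young} yield
\begin{align*}
   \|g\|_{H^{-\sigma}}^2
   &\lesssim\sum_NN^{-2\sigma}\sum_{n\in\Z^d}e^{-\pi|n|^2/N^2}|\widehat g(n)|^2\\
   &=\sum_NN^{-2\sigma}\int_I\int_I\bigl\langle K_N(t-t')\ast G(t'),G(t)\bigr\rangle_{L^2}\,dt\,dt'\\
   &\lesssim\int_I\int_Ih(t-t')\|G(t')\|_{L^1}\|G(t)\|_{L^1}\,dt\,dt'
    \lesssim\|G\|_{L^{p'}(I,L^1)}^2.
\end{align*}
  For a trigonometric polynomial $\phi$ it follows that
\[
   \biggl|\int_I\langle e^{it\Delta}\phi,G(t)\rangle_{L^2}\,dt\biggr|=|\langle\phi,g\rangle_{L^2}|
   \lesssim\|\phi\|_{H^\sigma}\|G\|_{L^{p'}(I,L^1)}.
\]
  Taking the supremum over $G$ proves the estimate for such $\phi$, and density gives the general case.
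\end{proof}

\begin{coro}\label{coro:duhamel}
  Assume \eqref{eq:range}. Let $s\geq s_c$, let $I$ be a compact interval with $|I|\leq1$, and let $t_0\in I$.
  For $\phi\in H^s$ and $f\in L^1(I,H^s)$, the function
  $u(t)=e^{i(t-t_0)\Delta}\phi+\int_{t_0}^te^{i(t-t')\Delta}f(t')\,dt'$ belongs to $S^s(I)$, and
\[
   \|u\|_{S^s(I)}\lesssim\|\phi\|_{H^s}+\|f\|_{L^1(I,H^s)}.
\]
\end{coro}
\begin{proof}
  The claim in $C(I,H^s)$ holds because $e^{it\Delta}$ is a strongly continuous unitary group. Moreover,
\[
   \|u(t)\|_{L^\infty}\leq\|e^{i(t-t_0)\Delta}\phi\|_{L^\infty}+\int_I\|e^{i(t-t')\Delta}f(t')\|_{L^\infty}\,dt'.
\]
  Take the $L^{2k}_t$ norm, and apply Minkowski's inequality and Proposition~\ref{prop:linear}.
\end{proof}

\section{The local theory}\label{sect:local}
\noindent
From now on we assume \eqref{eq:range} and $s\geq s_c$, and all time intervals are compact. Repeated use of
\eqref{eq:product} gives
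\begin{equation}\label{eq:tame}
   \|F(f)\|_{H^s}\leq c_s\|f\|_{L^\infty}^{2k}\|f\|_{H^s}.
\end{equation}
Likewise, \eqref{eq:product} applies to $F(u)-F(v)$, which is a linear combination of products of $u-v$ or its
conjugate with $2k$ factors from $\{u,\bar u,v,\bar v\}$. Suppose that $u$ and $v$ have norm at most $\eta$ in
$Z(I)$ and at most $R$ in $L^\infty(I,H^s)$. H\"older's inequality in time then shows that
\begin{align}
   \|F(u)\|_{L^1(I,H^s)}&\lesssim\eta^{2k}R,\label{eq:nl}\\
   \|F(u)-F(v)\|_{L^1(I,H^s)}&\lesssim(\eta^{2k}+\eta^{2k-1}R)\|u-v\|_{S^s(I)}.\label{eq:nl_diff}
\end{align}

\begin{prop}\label{prop:exist}
  For every $A>0$ there is $\delta=\delta(A)\in(0,1]$, independent of $s$, with the following property.
  If $0\in I$, $|I|\leq1$, $\phi\in H^s$ and
\[
   \|\phi\|_{H^{s_c}}\leq A,\qquad\|e^{it\Delta}\phi\|_{Z(I)}\leq\delta,
\]
  then \eqref{eq:nls} has a solution $u\in S^s(I)$ with $\|u\|_{S^s(I)}\lesssim\|\phi\|_{H^s}$.
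\end{prop}
\begin{proof}
  Consider the closed ball of radius $\delta$ around $u_0:=e^{it\Delta}\phi$ in $S^{s_c}(I)$. On this ball,
  \eqref{eq:nl} and \eqref{eq:nl_diff} hold at regularity $s_c$ with $\eta=2\delta$ and $R=A+1$.
  By Corollary~\ref{coro:duhamel}, if $\delta^{2k-1}(A+1)$ is small enough, then $\Phi$ maps the ball to itself
  with Lipschitz constant at most $\frac12$. So the iterates $u_{j+1}:=\Phi(u_j)$ converge in $S^{s_c}(I)$ to a
  solution $u$.

  To control the $H^s$ norm, let
\[
   b(t):=\|u_0(t)\|_{L^\infty}+\sum_{j\geq0}\|u_{j+1}(t)-u_j(t)\|_{L^\infty}.
\]
  Then $\|u_j(t)\|_{L^\infty}\leq b(t)$ for all $j$, and $\|b\|_{L^{2k}(I)}\leq3\delta\leq3$.
  By \eqref{eq:tame},
\[
   \|u_{j+1}(t)\|_{H^s}\leq\|\phi\|_{H^s}+c_s\biggl|\int_0^tb(t')^{2k}\|u_j(t')\|_{H^s}\,dt'\biggr|.
\]
  Induction on $j$ gives $\|u_j(t)\|_{H^s}\leq\|\phi\|_{H^s}\exp\bigl(c_s\bigl|\int_0^tb^{2k}\bigr|\bigr)$, so
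  $\|u\|_{L^\infty(I,H^s)}\lesssim\|\phi\|_{H^s}$ by Fatou's lemma. Since $u=\Phi(u)$, the proposition now follows
  from \eqref{eq:nl} and Corollary~\ref{coro:duhamel}.
\end{proof}

\begin{lemma}\label{lem:lip}
  Let $0\in I$, and let $u,v\in S^s(I)$ be solutions with norm at most $R$. Then
\[
   \|u-v\|_{S^s(I)}\leq c(s,R,|I|)\,\|u(0)-v(0)\|_{H^s}.
\]
  In particular, solutions are unique in $S^s(I)$.
\end{lemma}
\begin{proof}
  Given $\eta>0$, cut $I$ at $0$ and then into intervals $J$ of length at most $1$ on which
  $\|u\|_{Z(J)},\|v\|_{Z(J)}\leq\eta$. Their number can be bounded in terms of $R/\eta$ and $|I|$.
  For $t_0\in J$, Corollary~\ref{coro:duhamel} and \eqref{eq:nl_diff} give
\[
   \|u-v\|_{S^s(J)}\lesssim\|u(t_0)-v(t_0)\|_{H^s}+(\eta^{2k}+\eta^{2k-1}R)\|u-v\|_{S^s(J)}.
\]
  Choose $\eta=\eta(s,R)$ so that the last term can be absorbed, and apply the resulting bound to the intervals in
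  succession, starting from $t_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}\,\textup{(a)}]
  Let $A:=\|\phi_*\|_{H^{s_c}}+1$ and $\delta:=\delta(A)$. By Proposition~\ref{prop:linear} and dominated
  convergence, there is $0<T\leq\frac12$ such that $\|e^{it\Delta}\phi_*\|_{Z(I)}\leq\frac\delta2$ for $I=[-T,T]$.
  By the same proposition, there is $0<r\leq1$ such that $\|e^{it\Delta}(\phi-\phi_*)\|_{Z(I)}\leq\frac\delta2$
  whenever $\|\phi-\phi_*\|_{H^{s_c}}<r$. Proposition~\ref{prop:exist} and Lemma~\ref{lem:lip} now give
  well-posedness up to time $T$.

  Next, approximate $\phi$ in $H^s$ by trigonometric polynomials. Since $r$ and $T$ do not depend on $s$, the
  corresponding solutions are eventually defined and smooth on $I\times\T^d$, so they conserve $M$ and $E$.
  They converge to $u$ in $C(I,H^s)$. The functional $M$ is continuous on $L^2$, and $E$ is continuous on
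  $H^1\hookrightarrow L^{2k+2}$, so the conservation laws pass to the limit. By uniqueness and time translation,
  they hold on every interval on which a solution exists.
\end{proof}

\begin{remark}\label{rem:X}
  The results of \cite{HTT11,S14} are formulated in $C_tH^s_x\cap X^s$ for a certain atomic space $X^s$. That
  formulation follows from ours and two basic properties of $X^s$, see \cite[Section~2]{HTT11} and
  \cite[Section~1]{KV16}. First, Corollary~\ref{coro:duhamel} holds with $X^s$ in place of $S^s$. By
  \eqref{eq:nl} and \eqref{eq:nl_diff}, our solutions therefore lie in $X^s$, with Lipschitz dependence on the
  data. Second, $X^s\hookrightarrow U^{2k}_\Delta H^s$. Applying \eqref{eq:key} to each step of an atom gives
  $X^s\hookrightarrow L^{2k}_tL^\infty_x$ on bounded intervals, so uniqueness holds in $C_tH^s_x\cap X^s$ as well.
\end{remark}

\section{The global theory}\label{sect:global}
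\noindent
By Proposition~\ref{prop:linear} there is $\varepsilon_1\in(0,1]$, independent of $s$, such that
Proposition~\ref{prop:exist} applies with $A=1$ on intervals of length $1$ whenever
$\|\phi\|_{H^{s_c}}\leq\varepsilon_1$. Hence a solution can be continued in unit steps, in both time directions,
as long as its $H^{s_c}$ norm at the start of each step is at most $\varepsilon_1$. Each step multiplies the $H^s$
norm by at most a constant. So $\|u\|_{S^s([-T,T])}\leq c(s,T)\|\phi\|_{H^s}$ for any time $T$ reached in this
way, and Lemma~\ref{lem:lip} gives well-posedness up to time $T$.

\begin{proof}[Proof of Theorem~\ref{thm:wp}\,\textup{(b)--(d)}]
  We treat (b) and the focusing part of (c) together. In both cases $s\geq1\geq s_c$. Put
\[
   \Gamma(f):=\|f\|_{L^2}^{1-s_c}\|f\|_{H^1}^{s_c}\geq\|f\|_{H^{s_c}}.
\]
  For $d=3$ this is an equality, so the hypothesis reads $\Gamma(\phi)<\varepsilon_0$ in either dimension.
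  Since $dk=2ks_c+2$, Sobolev's embedding and H\"older's inequality on the Fourier side give
\[
   \|f\|_{L^{2k+2}}^{2k+2}\lesssim\|f\|_{H^{dk/(2k+2)}}^{2k+2}\leq\|f\|_{H^{s_c}}^{2k}\|f\|_{H^1}^2.
\]
  After decreasing $\varepsilon_1$, we therefore have $E(f)+M(f)\approx\|f\|_{H^1}^2$ whenever
  $\|f\|_{H^{s_c}}\leq\varepsilon_1$. Let $\varepsilon_0\leq\varepsilon_1/2$. At any time $t$ with
  $\|u(t)\|_{H^{s_c}}\leq\varepsilon_1$, the conservation laws give $\|u(t)\|_{H^1}\lesssim\|\phi\|_{H^1}$ and
  $\|u(t)\|_{L^2}=\|\phi\|_{L^2}$, and thus
\[
   \|u(t)\|_{H^{s_c}}\leq\Gamma(u(t))\lesssim\Gamma(\phi)<\varepsilon_0.
\]
  For small $\varepsilon_0$ this implies $\|u(t)\|_{H^{s_c}}\leq\varepsilon_1/2$. By continuity the $H^{s_c}$ norm
  never reaches $\varepsilon_1$, and global well-posedness follows.

  Now let $d=2$, $\mu=1$ and $s\geq1$. Then $\|u(t)\|_{H^1}^2\lesssim E(\phi)+M(\phi)$ for data of any size.
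  H\"older's inequality and Proposition~\ref{prop:linear} with $p=4k$ give
\[
   \|e^{it\Delta}f\|_{Z(I)}\leq|I|^{\frac1{4k}}\|e^{it\Delta}f\|_{L^{4k}(I,L^\infty)}
   \lesssim|I|^{\frac1{4k}}\|f\|_{H^1},\qquad|I|\leq1.
\]
  So Proposition~\ref{prop:exist} can be iterated with a step length that depends only on an upper bound for
  $\|\phi\|_{H^1}$. Together with Lemma~\ref{lem:lip}, this completes (c).

  For (d), let $a_j:=\|u(j)\|_{H^{s_c}}$, so that $a_0\leq\varepsilon$. If $a_j\leq2\varepsilon\leq\varepsilon_1$,
  then $u$ extends to $[j,j+1]$ with $\|u\|_{S^{s_c}([j,j+1])}\lesssim\varepsilon$. Duhamel's formula and
  \eqref{eq:nl} then give $a_{j+1}\leq a_j+c\,\varepsilon^{2k+1}$, with $c$ independent of $s$. Hence
  $a_j\leq2\varepsilon$ for all integers $0\leq j\leq c^{-1}\varepsilon^{-2k}$. The same argument applies to
  negative times, and (d) holds with $c_0=c^{-1}$.
\end{proof}

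\begin{remark}\label{rem:2d}
  For $d=2$, the sizes of mass and energy do not keep a small $H^{s_c}$ norm small. If $s<1$, the energy may be
  infinite. For a smooth example, fix a small $\varepsilon>0$ and let $\phi=\varepsilon(1+L^{-s_c}e^{2\pi iLx_1})$
  with a large integer $L$. Then $\|\phi\|_{H^{s_c}}\approx\varepsilon$, $M(\phi)\approx\varepsilon^2$ and
  $E(\phi)\approx\varepsilon^2L^{2/k}$. A plane wave with amplitude $\varepsilon$ and frequency of size $L^{1/k}$
  has comparable mass and energy, but its $H^{s_c}$ norm is of size $\varepsilon L^{s_c/k}$, which is unbounded
  in $L$. This shows why the argument of \cite[Theorem~1.2]{HTT11} does not carry over. It does not disprove
  global existence.
\end{remark}

\begin{remark}
  The proofs of local existence, uniqueness and Lipschitz dependence use \eqref{eq:range} only through
  $2k>\max\{2,\frac8d\}$. They are therefore valid whenever $k\geq2$ and $dk>4$, which includes all the critical
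  cases treated in \cite{GOW14}.
\end{remark}

\end{document}
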